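\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{One Inequality Suffices for the Wire Tap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thangaraj, Dihidar, Calderbank, McLaughlin and Merolla showed that secrecy capacity can be reached by giving each message a code that approaches the capacity of the wiretapper's channel. The standard proofs of wire tap coding theorems combine a decoding bound for the legitimate receiver with a separate argument for the eavesdropper. We show that one estimate serves for both receivers: a random code of $N$ words and length $n$ conveys at least $\min\{\ln N,nI\}-o(1)$ nats, where $I$ is the mutual information per letter and the rate stays away from $I$. The estimate follows from Jensen's inequality and a moment generating function. It recovers the theorem of Thangaraj et al., and it gives the secrecy capacity of every discrete memoryless wire tap channel with exponentially small error probability and total leakage. No typical sets, hashing or earlier coding theorem are needed. We also include a short proof that duals of LDPC codes are secure over the erasure wire tap channel.
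\end{abstract}

\section{Introduction and Motivation}
Shannon \cite{Sh49} called a cipher perfect when the eavesdropper's observation is independent of the message, and he showed that this requires a long shared key. Wyner \cite{Wy} found that channel noise can replace the key. In his model, Alice reaches Bob through one noisy channel while Eve listens through another. Bob must recover the message, and Eve must learn almost nothing about it. The best possible rate, the secrecy capacity, was determined for all discrete memoryless channels (DMCs) by Csisz\'ar and K\"orner \cite{CK}.

Thangaraj et al.\ \cite{T} turned Wyner's argument into a design rule. Their main theorem has two parts.
\begin{enumerate}
\item If each message is sent as a random word of its own code, and these codes approach the capacity $C_w$ of Eve's channel, then the leakage per letter vanishes \cite[Theorem 1]{T}.
\item Such codes can be chosen so that Bob decodes their union, at any secrecy rate below $I(X;Y)-C_w$, where the input $X$ is optimal for Eve's channel \cite[Theorem 6 and the discussion after it]{T}.
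\end{enumerate}
The first part is a use of the chain rule. The work lies in the second, which is proved in \cite{T} with Gallager's random coding exponents. Their best-known application is to duals of low-density parity-check (LDPC) codes over an erasure channel.

Later proofs make the total leakage small, as Csisz\'ar \cite{Cs} had done, and they treat the two receivers by different methods. Hayashi pairs Gallager's bound for Bob with channel resolvability \cite{H06} or universal hashing \cite{H11} for Eve. Bloch and Laneman \cite{BL} also use separate reliability and resolvability lemmas. The simplest proof known to us, and the closest to ours, is that of Hou and Kramer \cite{HK13,HK14}. For Bob, they analyze a joint typicality decoder. For Eve, they bound a divergence by Jensen's inequality and then estimate the typical and atypical contributions separately.

In this paper, we show that Bob needs no analysis of his own. When the Jensen bound of Hou and Kramer is rewritten as a bound on the information that a code conveys, it becomes \emph{symmetric} in the logarithm of the code size and the information density. Read in one order it says that Bob can decode. Read in the other, it says that the code of a single message already supplies all the information Eve's channel can carry. One calculation therefore proves both statements.

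The ingredients have been used before. Inequality (\ref{eqn:jensen}) below is equivalent to \cite[Eq.\ (9)]{HK13}. Yassaee, Aref and Gohari \cite{YAG} make the same averaging step with $1/x$ in place of $-\ln x$ to prove channel coding theorems, and the same expressions occur in contrastive learning \cite{OLV}. The step $\ln(1+x)\le x^s/s$, and the leakage exponent that results, follow Hayashi \cite{H11}. The chain rule argument is that of \cite{Wy,T}, and the picture of a code conveying the smaller of its rate and the capacity goes back to Shannon \cite{Sh48}. Our contribution is the proof that results from using the one inequality for both receivers.

Section \ref{sec:main} contains the whole proof of the main theorem. Section \ref{sec:bec} treats duals of LDPC codes, and Section \ref{sec:end} compares the proof with earlier ones. The appendix records the explicit error exponents of \cite{T}, which the proof does not need.

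\section{Coding for the Wire Tap Channel}
\label{sec:main}
Alphabets are finite and logarithms are natural. The main channel is $T(y|x)$ and the wiretapper's channel is $S(z|x)$. For a DMC $W$, we write $W_n$ for its $n$-fold extension and $I(Q;W)$ for its mutual information under the input distribution $Q$. Thus $C_w=\max_Q I(Q;S)$. Boldface letters denote words of length $n$.

\subsection{Secrecy capacity}
Let
\begin{equation}
C_s=\max_{V\to X\to(Y,Z)}\,[I(V;Y)-I(V;Z)],
\label{eqn:Cs}
\end{equation}
where $V$ takes finitely many values. No rate above $C_s$ can be achieved with vanishing error probability and vanishing leakage per letter \cite{CK}. We quote this converse only to identify the rates below as optimal.

\subsection{Coding method}
A code is an $M\times L$ array of words $\mathbf{x}_{u,j}$. Row $u$ is the code $C_u$ of message $u$. The message $U$ and a private index $J$ are independent and uniform, and Alice sends $\X=\mathbf{x}_{U,J}$. Bob receives $\Y$ and Eve receives $\Z$. The secrecy rate is $(\ln M)/n$ and the leakage is $I(U;\Z)$.

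Let $P_e$ be the least error probability in recovering $(U,J)$ from $\Y$. Let $P_w$ be the least error probability in recovering $J$ from $(U,\Z)$. A small $P_w$ means that the rows are good codes for the wiretapper's channel.

Both probabilities are controlled by entropies. The best guess of a variable $K$ from an observation $O$ fails with probability
\begin{equation}
\E\big[1-\max_k p(k|O)\big]\le\E\big[1-p(K|O)\big]\le\E\big[-\ln p(K|O)\big]=H(K|O).
\label{eqn:guess}
\end{equation}

\subsection{Security of the coding method}
For any Markov chain $A\to\X\to\Z$, we have $I(\X;\Z)=I(A,\X;\Z)$, so the chain rule gives
\begin{equation}
I(A;\Z)=I(\X;\Z)-I(\X;\Z|A).
\label{eqn:chain}
\end{equation}
The first part of the main theorem is immediate from this. We keep the argument of \cite{Wy,T} here.

\begin{thm}
\label{thm:sec}
Every code satisfies $I(U;\Z)\le nC_w-I(\X;\Z|U)$. Hence $I(U;\Z)/n\to0$ whenever the codes $C_u$ approach capacity, in the sense that $I(\X;\Z|U)/n\to C_w$.
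\end{thm}
\begin{IEEEproof}
Take $A=U$ in (\ref{eqn:chain}). Since the channel is memoryless, $I(\X;\Z)\le\sum_{t}I(X_t;Z_t)\le nC_w$.
\end{IEEEproof}

The word $\X$ is a function of $(U,J)$, and $\Z$ depends on $(U,J)$ only through $\X$. Therefore
\begin{equation}
I(\X;\Z|U)=I(J;\Z|U)=\ln L-H(J|U,\Z).
\label{eqn:index}
\end{equation}
By Fano's inequality, this is at least $(1-P_w)\ln L-\ln2$. So Theorem \ref{thm:sec} also covers codes that approach capacity in the operational sense, with $(\ln L)/n\to C_w$ and $P_w\to0$.

\subsection{The information conveyed by a random code}
The following lemma is the only estimate we need.

\begin{lem}
\label{lem:one}
Let $\cC=(\X_1,\dots,\X_N)$ be pairwise independent words, each with distribution $Q^n$. Let $K$ be an independent uniform index, and let $\Y$ be the output of a DMC $W$ on input $\X_K$. Put $I=I(Q;W)$, and suppose $(\ln N)/n\to R\ne I$. Then, for some $c>0$ and all large $n$,
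$$I(K;\Y|\cC)\ge\min\{\ln N,\,nI\}-e^{-cn}.$$
\end{lem}
\begin{IEEEproof}
Let $q$ be the distribution of $\Y$. The information density $\imath=\ln[W_n(\Y|\X_K)/q(\Y)]$ is a sum of $n$ bounded i.i.d.\ terms of mean $I$.

Given $(K,\X_K,\Y)$, each word $\X_k$ with $k\ne K$ still has distribution $Q^n$, so $W_n(\Y|\X_k)$ has conditional mean $q(\Y)$. Jensen's inequality for $-\ln$ gives
\begin{equation}
I(K;\Y|\cC)=\E\left[-\ln\frac1N\sum_{k=1}^N\frac{W_n(\Y|\X_k)}{W_n(\Y|\X_K)}\right]\ge\E\left[-\ln\big(e^{-\ln N}+e^{-\imath}\big)\right].
\label{eqn:jensen}
\end{equation}

The right side is symmetric in $\ln N$ and $\imath$. Of these two, let $a$ be the one with the smaller mean and $b$ the other. For $0<s\le1$, we have $s\ln(1+x)\le\ln(1+x^s)\le x^s$, so
$$-\ln(e^{-a}+e^{-b})=a-\ln(1+e^{a-b})\ge a-\tfrac1s\,e^{s(a-b)}.$$
Here $\E a=\min\{\ln N,nI\}$. Up to a deterministic $o(n)$, the difference $a-b$ is a sum of $n$ independent copies of a bounded variable $\xi$ with mean $-|R-I|$. The function $\phi(s)=\E e^{s\xi}$ has $\phi(0)=1$ and $\phi'(0)<0$, so we can fix $s$ with $\phi(s)<1$. Then $\frac1s\E e^{s(a-b)}=\phi(s)^ne^{o(n)}$, which is exponentially small.
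\end{IEEEproof}

\subsection{Existence of reliable and secure encoders}
We apply the lemma to the whole array for Bob and to one row for Eve.

\begin{thm}
\label{thm:exist}
Fix $Q$ and rates $R_s,R_2\ge0$ with $R_s+R_2<I(Q;T)$. Let $M=\lceil e^{nR_s}\rceil$ and $L=\lceil e^{nR_2}\rceil$. For some $c>0$ and all large $n$, the following hold.
\begin{enumerate}
\item[(a)] If $R_2>I(Q;S)$, there is a code with $P_e+I(U;\Z)\le e^{-cn}$.
\item[(b)] If $R_2<I(Q;S)$, there is a code with $P_e+P_w\le e^{-cn}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Fill the array $\cC$ with independent words of distribution $Q^n$. Lemma \ref{lem:one}, applied to the array over $T$ and to each row over $S$, gives an exponentially small $\delta_n$ with
\begin{align*}
H(U,J|\Y,\cC)&=\ln(ML)-I(U,J;\Y|\cC)\le\delta_n,\\
I(J;\Z|U,\cC)&\ge\min\{\ln L,\,nI(Q;S)\}-\delta_n.
\end{align*}
In case (a), take $A=(U,\cC)$ in (\ref{eqn:chain}). Since $\X$ has distribution $Q^n$, and (\ref{eqn:index}) holds for each array,
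$$I(U;\Z|\cC)\le I(U,\cC;\Z)=nI(Q;S)-I(J;\Z|U,\cC)\le\delta_n.$$
In case (b),
$$H(J|U,\Z,\cC)=\ln L-I(J;\Z|U,\cC)\le\delta_n.$$
Conditioning on $\cC$ is averaging over arrays. So some array has $H(U,J|\Y)+I(U;\Z)\le2\delta_n$ in case (a), and some array has $H(U,J|\Y)+H(J|U,\Z)\le2\delta_n$ in case (b). Now use (\ref{eqn:guess}).
\end{IEEEproof}

It remains only to choose the rates.

\begin{cor}
\label{cor:main}
\begin{enumerate}
\item[(i)] Over every wire tap channel, every rate $R_s<C_s$ is achievable with exponentially small error probability and exponentially small leakage $I(U;\Z)$.
\item[(ii)] Suppose $I(Q;S)=C_w>0$. Every rate $R_s<I(Q;T)-C_w$ is achievable by codes with $P_e\to0$, $(\ln L)/n\to C_w$ and $P_w\to0$. These codes satisfy $I(U;\Z)/n\to0$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
For (i), take a maximizer in (\ref{eqn:Cs}) and choose $R_2$ with $I(V;Z)<R_2<I(V;Y)-R_s$. Apply Theorem \ref{thm:exist}(a) to the channels $V\to Y$ and $V\to Z$. As in \cite{CK}, Alice simulates $V\to X$ letter by letter.

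For (ii), apply Theorem \ref{thm:exist}(b) with $R_2=C_w-1/m$, and let $m$ grow slowly enough with $n$. The last assertion is Theorem \ref{thm:sec}.
\end{IEEEproof}

Theorem \ref{thm:sec} and Corollary \ref{cor:main}(ii) are the main theorem of \cite{T}. The trivial case $C_w=0$ is covered by (i). The error probabilities in (ii) are averages over the rows. To make every row good, keep the half of the rows for which the sum of the two conditional error probabilities is smallest. That sum is then at most $2(P_e+P_w)$ in each row, and the rate falls by at most $(\ln2)/n$.

Part (i) is the stronger form known from \cite{Cs,H06}. It bounds the total leakage and assumes neither symmetry nor an ordering of the two channels.

\section{Noiseless Main Channel and Erasure Wiretapper's Channel}
\label{sec:bec}
Identity (\ref{eqn:chain}) also gives the LDPC application of \cite{T}. In this section information is measured in bits. Bob sees $\X\in\{0,1\}^n$ exactly. Eve sees the bits in a random set $B$, which contains each position independently with probability $\epsilon$. The secrecy capacity is $1-\epsilon$.

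\subsection{Security criterion}
Let $G$ be an $l\times n$ binary matrix, and let the codes $C_u$ be the cosets of its row space. Bob identifies the coset without error, and the secrecy rate is at least $1-l/n$.

Now regard $G$ as a parity-check matrix and $B$ as a set of erasures. The iterative decoder repeatedly finds a row with exactly one $1$ among the positions still erased, and recovers that position. Let $nP_b$ be the expected number of positions that it fails to recover.

\begin{thm}
\label{thm:bec}
The coset code satisfies $I(U;\Z)\le nP_b$.
\end{thm}
\begin{IEEEproof}
Let $G_B$ consist of the columns of $G$ in $B$. The word $\X$ is uniform on $\{0,1\}^n$. Given $U$ and $B$, its restriction to $B$ is uniform on a coset of the row space of $G_B$. By (\ref{eqn:chain}),
$$I(U;\Z)=\E\big[\,|B|-\operatorname{rank}G_B\big].$$
The row used at each decoding step has a $1$ in the column recovered at that step and a $0$ in all columns recovered later. These rows and columns form a triangular matrix with unit diagonal. So $\operatorname{rank}G_B$ is at least the number of recovered positions.
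\end{IEEEproof}

The rank formula is essentially due to Ozarow and Wyner \cite{OW}. A related bound through the block error probability is used in \cite{STBM}. Theorem \ref{thm:bec} needs only a small fraction of unrecovered bits, whereas the argument in \cite{T} asks for $G_B$ to have full column rank.

\subsection{Duals of LDPC codes}
We use the same two facts about ordinary erasure decoding as \cite{T}; see \cite{LMSS,RU}. First, if $\epsilon$ is below the threshold of an LDPC ensemble, the ensemble average of $P_b$ tends to zero. Second, for every $0<\epsilon<1$ and $\eta>0$, some ensemble has threshold above $\epsilon$ and $l/n\le\epsilon+\eta$.

By the first fact and Theorem \ref{thm:bec}, the duals of LDPC codes give $I(U;\Z)/n\to0$ below the threshold. By the second, their secrecy rates approach $1-\epsilon$.

\begin{example}
The $(3,6)$-regular ensemble has $l=n/2$ and threshold above $0.42$. Its duals achieve secrecy rate $1/2$ for all $\epsilon\le0.42$, as found in \cite{T}.
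\end{example}

\section{Conclusion and Discussion}
\label{sec:end}
The proof that secrecy capacity is achievable consists of Lemma \ref{lem:one}, the one-line facts (\ref{eqn:guess})--(\ref{eqn:index}), and an average over arrays.

Compared with \cite{T}, it needs no parametrized union bounds and no properties of Gallager's exponents. Corollary \ref{cor:main}(i) also needs neither Fano's inequality nor a limit $R_2\to C_w$, and its conclusion is stronger. Compared with \cite{HK14}, it keeps the Jensen step and removes the typicality decoder, its error analysis, and the split into typical and atypical pairs. One could shorten \cite{HK14} by using \cite{YAG} for Bob and the estimate of \cite{H11} for Eve. That would still leave two random coding bounds, and the symmetry of (\ref{eqn:jensen}) shows that the one for Bob is redundant.

Bloch and Laneman \cite{BL} showed that, for certain channels, random codes $C_u$ with rate just below $C_w$ cannot attain secrecy capacity with vanishing total leakage. This is consistent with Theorem \ref{thm:exist}. The criterion of Theorem \ref{thm:sec} concerns the information that $C_u$ conveys, and does not require Eve to be able to decode it. For a capacity-achieving $Q$, Lemma \ref{lem:one} shows that a rate slightly above $C_w$ brings that information within $o(1)$ of $nC_w$.

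We have not revisited the further constructions of \cite{T}, which concern linear-time decoding, an erasure main channel, and error-detecting codes for a binary symmetric wiretapper's channel.

\appendices
\section{Explicit Error Exponents}
Theorem 6 of \cite{T} states the decay in Theorem \ref{thm:exist}(b) with Gallager's exponents. For completeness, we derive that form by the averaging step used in (\ref{eqn:jensen}). The calculation is Gallager's \cite[Section 5.6]{G}, and we claim no simplification of it. Define
$$E_W(R)=\max_{0\le\rho\le1}\Big\{-\ln\sum_y\Big[\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho}-\rho R\Big\}.$$

In the setting of Lemma \ref{lem:one}, fix the value of $K$, take $0<\rho\le1$, and put $\theta=1/(1+\rho)$. If another word is at least as likely as $\X_K$, then
$$\Sigma=\sum_{k\ne K}\left(\frac{W_n(\Y|\X_k)}{W_n(\Y|\X_K)}\right)^{\theta}\ge1.$$
This event has probability at most $\E\Sigma^\rho$. Condition on $(\X_K,\Y)$ and apply Jensen's inequality to $x^\rho$. Since $1-\theta\rho=\theta$, we get
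$$\E\Sigma^\rho\le N^\rho\sum_{\mathbf{y}}\Big[\sum_{\mathbf{x}}Q^n(\mathbf{x})W_n(\mathbf{y}|\mathbf{x})^{\theta}\Big]^{1+\rho}.$$
The sum factors over the $n$ letters, and the case $\rho=0$ is trivial. So the probability is at most $e^{-nE_W((\ln N)/n)}$.

Now take an array of pairwise independent words with $ML=e^{nR_1}$ and $L=e^{nR_2}$. Apply the bound to the array over $T$ and to the transmitted row over $S$. For each transmitted pair $(u,j)$, the ensemble probability that either maximum-likelihood decoder fails, with ties counted as failures, is at most
$$e^{-nE_T(R_1)}+e^{-nE_S(R_2)}.$$
This holds for every $Q$, including the one chosen in \cite[Theorem 6]{T}.

\begin{thebibliography}{99}
\bibitem{Sh49} C. E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, pp.~656--715, 1949.
\bibitem{Wy} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, pp.~1355--1387, 1975.
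\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~339--348, 1978.
\bibitem{T} A. Thangaraj, S. Dihidar, A. R. Calderbank, S. McLaughlin, and J.-M. Merolla, ``Applications of LDPC codes to the wiretap channel,'' arXiv:cs/0411003.
\bibitem{Cs} I. Csisz\'ar, ``Almost independence and secrecy capacity,'' \emph{Probl. Inf. Transm.}, vol.~32, pp.~40--47, 1996.
\bibitem{H06} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~1562--1575, 2006.
\bibitem{H11} M. Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011, arXiv:0904.0308.
\bibitem{BL} M. R. Bloch and J. N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013, arXiv:1105.5419.
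\bibitem{HK13} J. Hou and G. Kramer, ``Informational divergence approximations to product distributions,'' 2013, arXiv:1302.0215.
\bibitem{HK14} J. Hou and G. Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' in \emph{Proc. IEEE ISIT}, 2014, arXiv:1311.1411.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE ISIT}, 2013, arXiv:1303.0696.
\bibitem{OLV} A. van den Oord, Y. Li, and O. Vinyals, ``Representation learning with contrastive predictive coding,'' 2018, arXiv:1807.03748.
\bibitem{Sh48} C. E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423 and 623--656, 1948.
\bibitem{OW} L. H. Ozarow and A. D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Lab. Tech. J.}, vol.~63, pp.~2135--2157, 1984.
\bibitem{STBM} A. Subramanian, A. Thangaraj, M. Bloch, and S. W. McLaughlin, ``Strong secrecy on the binary erasure wiretap channel using large-girth LDPC codes,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~6, pp.~585--594, 2011.
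\bibitem{LMSS} M. G. Luby, M. Mitzenmacher, M. A. Shokrollahi, and D. A. Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~569--584, 2001.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008, ch.~3.
\bibitem{G} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\end{thebibliography}
\end{document}
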